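\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathbb F}
\def\Tr{\operatorname{Tr}}
\def\Wg{\operatorname{Wg}}
\def\HS{\mathrm{HS}}

\begin{document}

\title{Haagerup inequalities for random matrices and random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Haagerup's inequality survives in finite dimensions, even when the polynomial is chosen after the random matrices. For independent $N\times N$ $\mathscr R$-diagonal matrices, the strong Haagerup inequality of Kemp and Speicher holds simultaneously for all polynomials of degree $n\le N^{1/20}$ with up to $cN/n^4$ terms. The number of terms is optimal up to a power of $n$. For random permutations, we prove a counting form of Haagerup's inequality for every set of words of length $O(\log N)$, and the norm inequality for all polynomials of degree at most $c\log N$. As consequences, random quantum channels are ultracontractive at nearly the best possible rate, and the non-backtracking walk on a random regular graph mixes at the entropic threshold whatever set of words its steps are drawn from.
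\end{abstract}

\maketitle

\section{Introduction}

Norm estimates for free random variables can often be passed to large random matrices, one polynomial at a time. Some of the most useful estimates, however, concern a whole Hilbert space of polynomials, and they are applied to a polynomial that depends on the operators. The model is Haagerup's inequality, together with its holomorphic improvement. Let $\F_k$ be the free group, $\lambda$ its regular representation, and $W_n$ the set of reduced words of length $n$. We identify $[k]^n$ with the positive words in $W_n$. For $f\colon[k]^n\to\mathbb C$ and operators $a_1,\dots,a_k$, we write $f(a)=\sum_w f(w)a_{w_1}\cdots a_{w_n}$ and $\|f\|_2^2=\sum_w|f(w)|^2$.

\begin{theorem}[\cite{H}, \cite{KS}]\label{classical}
If $f$ is supported on $W_n$, then $\|\lambda(f)\|\le(n+1)\|f\|_2$. If $a_1,\dots,a_k$ are $\ast$-free copies of an $\mathscr R$-diagonal element $a$ with $\|a\|_2=1$, and $f$ is supported on $[k]^n$ with $n\ge1$, then $\|f(a)\|\le C_a\sqrt n\,\|f\|_2$.
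\end{theorem}

Dimension puts a limit on any version of this theorem for matrices. Suppose $U_w$, $w\in S$, are $N\times N$ unitaries. Their first columns have total squared length $|S|$, so there is an index $i$ with $\sum_w|(U_w)_{i1}|^2\ge|S|/N$. Hence some $f\neq0$ supported on $S$ satisfies
\begin{equation}\label{obstruction}
\Big\|\sum_w f(w)U_w\Big\|\ge\sqrt{|S|/N}\,\|f\|_2 .
\end{equation}
So one cannot go much beyond $N$ terms. Our aim is to show that random matrices reach this limit.

The closest predecessors are the theorems on \emph{strong convergence}, due to Haagerup and Thorbj\o rnsen \cite{HT} for Gaussian matrices, Collins and Male \cite{CMale} for unitaries, and Bordenave and Collins \cite{BC} for permutations. The last extends Friedman's theorem \cite{F}. By compactness, such theorems transfer Theorem \ref{classical} to matrices in each fixed degree. This is how Haagerup's inequality enters the additivity problem for quantum channels \cite{C,Z}. Quantitative versions, such as \cite{BBvH,CGTV}, treat a prescribed polynomial of growing degree. To treat all polynomials with $s$ terms, one can take a union bound. For unitaries, with the obvious Lipschitz constant $n\|f\|_1$, this requires $s\ll\sqrt N$. For permutations it is not available, since the norm of a single polynomial can be too large with probability $N^{-O(1)}$.

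We now describe the matrices. A statement holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $N\to\infty$. The integer $k\ge2$ is fixed throughout.

\begin{definition}
Fix $\beta\ge1$. Let $D\ge0$ be a diagonal $N\times N$ matrix with $\Tr D^2=N$ and $\|D\|\le\beta$. Let $U_i,V_i$ $(1\le i\le k)$ be independent Haar unitaries. We call $A_i=U_iDV_i$ independent \textbf{$\mathscr R$-diagonal matrices}. When $D=1$, they are independent Haar unitaries.
\end{definition}

\begin{theorem}\label{main}
There is a universal constant $c>0$ such that, w.h.p.,
\begin{equation}\label{strong}
\|f(A)\|\le300\,\beta\sqrt n\,\|f\|_2
\end{equation}
for every $1\le n\le N^{1/20}$ and every $f\colon[k]^n\to\mathbb C$ with at most
\[ s_n=\frac{cN}{\beta^4n^4\log k} \]
nonzero coefficients. In particular, \eqref{strong} holds for \emph{all} $f$ when $n\le\log_kN-5\log_k\log N$.
\end{theorem}

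The order $\sqrt n$ is that of the free inequality. By \eqref{obstruction}, when $D=1$ the number of terms cannot exceed a constant times $nN$.

For permutations we prove more delicate statements. Let $\sigma_1,\dots,\sigma_k$ be independent uniform permutations of $[N]$. They define a right action $x\mapsto xw$ of $\F_k$, whose Schreier graph is the standard model of a random $2k$-regular graph. Let $\pi$ be the permutation representation, and $\pi_0$ its restriction to vectors of mean zero. For $X,Y\subset[N]$ and $S\subset W_n$, put
\[ e(X,S,Y)=\#\{(x,w)\in X\times S: xw\in Y\}. \]
For the action of $\F_k$ on itself, Haagerup's inequality bounds the corresponding count by $(n+1)\sqrt{|X||S||Y|}$. In a finite set, we must add the expected number of solutions.

\begin{theorem}\label{counting}
For all $K,\epsilon>0$ there is $\delta>0$ such that, w.h.p., for all $1\le n\le K\log N$, all $S\subset W_n$ and all $X,Y\subset[N]$,
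\begin{equation}\label{mixing}
e(X,S,Y)\le(1+N^{-\delta})\frac{|X||S||Y|}N+N^\epsilon\Big(\sqrt{|X||S||Y|}+|S|\Big).
\end{equation}
The last term $|S|$ can be omitted when $|W_n|\le N$.
\end{theorem}

For longer words that term is needed: take $S$ to be the set of all words leading from one vertex to another. Bounds like \eqref{mixing} are classical for hypergraphs with independent edges \cite{FW}. Here all the triples $(x,w,xw)$ come from just $k$ permutations, and $S$ may be chosen with full knowledge of them.

\begin{corollary}\label{walk}
For all $K,\epsilon>0$ there is $\delta>0$ such that, w.h.p., the following hold for all $1\le n\le K\log N$, all nonempty $S\subset W_n$ and all $X\subset[N]$ with $|X|\ge N^\epsilon$.
\begin{enumerate}
\item[(i)] $|XS|\ge N^{-\epsilon}\min(N,|X||S|)$.
\item[(ii)] If $|X||S|\ge N^{1+\epsilon}$ and $(x,w)$ is uniform in $X\times S$, then $xw$ is within $N^{-\delta}$ of uniform in total variation.
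\end{enumerate}
\end{corollary}

For $S=W_n$, mixing at this threshold is the cutoff phenomenon of Lubetzky and Sly \cite{LS}. Doron, Moshkovitz, Oh and Zuckerman \cite{DMOZ} showed that walks on lossless expanders accumulate entropy from sources whose steps remain unpredictable given the past. Corollary \ref{walk} assumes nothing about $S$ except its size.

For shorter words we recover both parts of Theorem \ref{classical} in operator norm.

\begin{theorem}\label{norm}
There is $c=c(k)>0$ such that, w.h.p., every $f$ supported on words of length at most $c\log N$ satisfies $\|\pi_0(f)\|\le12\,\|\lambda(|f|)\|$. Thus, for $1\le n\le c\log N$, we have $\|\pi_0(f)\|\le12(n+1)\|f\|_2$ on $W_n$, and $\|\pi_0(f)\|\le C\sqrt n\,\|f\|_2$ on $[k]^n$.
\end{theorem}

We expect a norm inequality in the whole range $|W_n|\le N^{1-\epsilon}$, but have not proved it. In that range we obtain only Theorem \ref{counting}.

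Theorem \ref{main} rests on two ideas. The first is a matrix version of the argument of Kemp and Speicher: we dominate all moments by those of one power of one matrix with positive weights. (Haar moments are compared with Gaussian moments, for another purpose, in \cite{BC2}.) The second is that the inequality in degrees below $n$ bounds the Lipschitz constant in degree $n$ by $\|f\|_2$ rather than $\|f\|_1$. For Theorem \ref{counting}, we show that each pair $X,Y$ has a small \emph{core} which contains the surplus paths of all words at once. This lemma is in the spirit of the deletion method \cite{JR}. Inside the core, an entropy form of Haagerup's cancellation argument finishes the proof.

Section \ref{primer} collects the results we quote. Section \ref{gaussian} treats the dominating Gaussian matrix, and Section \ref{rdiag} proves Theorem \ref{main}. Section \ref{perm} proves Theorems \ref{counting} and \ref{norm}. Section \ref{ultra} deduces ultracontractivity and Corollary \ref{walk}.

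\section{A Random Matrix Primer}\label{primer}

For circular and $\mathscr R$-diagonal elements, see \cite{NS}. We need Larsen's bound \cite[Corollary 3.2]{L}: if $b$ is $\mathscr R$-diagonal and $\|b\|_2=1$, then
\begin{equation}\label{larsen}
\|b^j\|\le\sqrt{ej}\,\|b\|\qquad(j\ge1).
\end{equation}

\subsection{Weingarten calculus}
For $\rho\in S_p$, let $|\rho|$ be $p$ minus the number of cycles of $\rho$. Say that a random matrix $Z$ has \emph{weights} $\kappa$ if
\begin{equation}\label{weights}
\E\prod_{t=1}^pZ_{i_tj_t}\overline{Z_{i'_tj'_t}}=\sum_{\substack{\sigma,\tau\in S_p\\ i=i'\circ\sigma,\ j=j'\circ\tau}}\kappa(\sigma^{-1}\tau),
\end{equation}
and moments with unequal numbers of conjugated and unconjugated entries vanish. A Haar unitary of size $M\ge p$ has weights $\Wg_M$, the Weingarten function \cite{CS}.

We identify functions on $S_p$ with elements of its group algebra. The Jucys--Murphy elements $J_t=\sum_{r<t}(r\,t)$ commute, and satisfy (see \cite{MN})
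\begin{equation}\label{jucys}
\sum_\rho x^{|\rho|}\rho=\prod_{t=1}^p(1+xJ_t),\qquad M^p\sum_\rho|\Wg_M(\rho)|\,\rho=\prod_{t=1}^p(1-J_t/M)^{-1}.
\end{equation}
By \cite[Theorem 3.2]{CM} and the bound $4^{|\rho|}$ on the M\"obius function,
\begin{equation}\label{cm}
M^p|\Wg_M(\rho)|\le\frac{(4/M)^{|\rho|}}{1-6p^{7/2}/M^2}\qquad\text{if }M^2>6p^{7/2}.
\end{equation}

\subsection{The norm of a prescribed polynomial}

\begin{theorem}[{\cite[Theorem 2.10]{BBvH}}]\label{bbvh}
Let $L=M_0+\sum_{i\ge1}g_iM_i$, with $M_i$ self-adjoint $d\times d$ matrices and $g_i$ independent standard real Gaussians. Form $L^{\mathrm{free}}$ by replacing the $g_i$ with free standard semicircular elements. Put
\[ \varsigma^2=\Big\|\sum_{i\ge1}M_i^2\Big\|,\qquad v^2=\sup_{\|Q\|_\HS\le1}\sum_{i\ge1}|\Tr M_iQ|^2. \]
With probability at least $1-e^{-u^2}$, the spectrum of $L$ lies within $C(\sqrt{v\varsigma}\,(\log d)^{3/4}+vu)$ of the spectrum of $L^{\mathrm{free}}$.
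\end{theorem}

The next statement is the quantitative strong convergence theorem of \cite{CGTV}, in a weakened form, applied to the self-adjoint $2\times2$ dilation of $f$.

\begin{theorem}[\cite{CGTV}]\label{cgtv}
If $n\ge1$ and $f$ is a deterministic function on words of length at most $n$ with $\|f\|_1\ge1$, then
$\P\big(\|\pi_0(f)\|>\|\lambda(f)\|+1\big)\le C_k(n\|f\|_1)^9/N$.
\end{theorem}

\subsection{Concentration}
Let $F$ be a real function of independent $N\times N$ Haar unitaries which is $L$-Lipschitz for the $\ell^2$-sum of the Hilbert--Schmidt metrics. Then \cite{MM}
\begin{equation}\label{concU}
\P(|F-\E F|\ge u)\le2\exp(-c_0Nu^2/L^2).
\end{equation}
Let $F$ instead be a real function of $\sigma_1,\dots,\sigma_k$ which changes by at most $L$ when one $\sigma_i$ is multiplied by a transposition. Then Azuma's inequality gives, as in \cite{M},
\begin{equation}\label{concS}
\P(|F-\E F|\ge u)\le2\exp\big(-c_0u^2/(kNL^2)\big).
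\end{equation}
Here $c_0>0$ is universal.

\section{Gaussian Matrices}\label{gaussian}

Let $G_1,G_2$ be independent $N\times N$ matrices of independent complex Gaussians of variance $1/N$. Let $P$ be a diagonal projection of rank $N'$, and set
\[ \theta=N/N',\qquad B=\sqrt\theta\,G_1PG_2. \]
By Wick's formula, $B$ has the positive weights
\begin{equation}\label{Bweights}
\kappa_B(\rho)=N^{-p}(N')^{-|\rho|}.
\end{equation}
It will play the part of the dominating element in \cite{KS}.

\begin{proposition}\label{power}
Suppose $\theta$ stays bounded. Let $m=\lceil\log N\rceil$. For large $N$ and $1\le n\le N^{1/20}$,
\[ \E\Tr\big(B^n(B^n)^*\big)^m\le2N(64e\theta n)^m. \]
\end{proposition}

\begin{proof}
Constants in this proof depend on the bound for $\theta$. Let $T$ be the block matrix, with blocks indexed by $0,\dots,2n$, whose superdiagonal is
\[ \sqrt\theta\,G_1P,\ PG_2,\ \dots,\ \sqrt\theta\,G_1P,\ PG_2 \]
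and whose other blocks vanish. The blocks of $R=(1-T)^{-1}$ are consecutive products from this list, and its $(0,2n)$ block is $B^n$. With $E_j$ the projection onto block $j$, put
\[ L_t=\begin{pmatrix}0&1-T\\1-T^*&0\end{pmatrix}+tQ,\qquad Q=\begin{pmatrix}E_{2n}&0\\0&E_0\end{pmatrix}. \]
Then $QL_0^{-1}Q$ is the self-adjoint dilation of $E_0RE_{2n}$. The matrix $L_t$ is invertible exactly when $1+tQL_0^{-1}Q$ is, so $L_t$ is singular at $t=1/\|B^n\|$. When it is invertible,
\begin{equation}\label{woodbury}
L_t^{-1}=L_0^{-1}-tL_0^{-1}Q(1+tQL_0^{-1}Q)^{-1}QL_0^{-1}.
\end{equation}

In the free model, $G_1,G_2$ become circular elements $c_1,c_2$, which are $\ast$-free from each other and from $P$. The element $b=\sqrt\theta\,c_1Pc_2$ is $\mathscr R$-diagonal, with $\|b\|_2=1$ and $\|b\|\le4\sqrt\theta$. By \eqref{larsen}, $\|b^j\|\le\Gamma:=4\sqrt{e\theta n}$ for $j\le n$. Summing over the diagonals of $R$ gives $\|(L_0^{\mathrm{free}})^{-1}\|\le Cn^{3/2}$. By \eqref{woodbury},
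\[ \|(L_t^{\mathrm{free}})^{-1}\|\le Cn^3\le CN^{3/20}\qquad(0\le t\le1/(2\Gamma)). \]

The coefficients of the real Gaussians in $L_t$ are orthogonal in Hilbert--Schmidt norm, and each has $2n$ nonzero entries. Hence $v\le C\sqrt{n/N}$, while $\varsigma\le C$. Apply Theorem \ref{bbvh} with $u=N^{1/4}$ at every multiple $t$ of $1/N$ in $[0,1/(2\Gamma)]$. The spectral error is at most $N^{-1/5}$, and $\|L_t-L_{t'}\|\le|t-t'|$. So, outside an event of probability $Ne^{-\sqrt N}$, the matrix $L_t$ is invertible on the whole interval, and therefore $\|B^n\|\le2\Gamma$.

Finally, $\E\|G_i\|^r\le C^r$ for $r\le N$. By Cauchy--Schwarz, the exceptional event contributes at most $C^{mn}\sqrt Ne^{-\sqrt N/2}\le1$ to $\E\|B^n\|^{2m}$.
\end{proof}

\section{$\mathscr R$-diagonal Matrices}\label{rdiag}

Take $N'=\lfloor N/(12\beta^2)\rfloor$ in the definition of $B$, so that $\theta\le13\beta^2$ for large $N$.

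\subsection{Dominating the moments}

\begin{lemma}\label{domination}
For large $N$ and $mn\le\sqrt N$, every $f\colon[k]^n\to\mathbb C$ satisfies
\[ \E\Tr\big(f(A)f(A)^*\big)^m\le2\,\|f\|_2^{2m}\;\E\Tr\big(B^n(B^n)^*\big)^m. \]
\end{lemma}

\begin{proof}
Integrating over $U$ and $V$ shows that $UDV$ has weights $\kappa=\Wg_N*\chi*\Wg_N$, where $\chi(\rho)$ is the product of $\Tr D^{2l}$ over the cycle lengths $l$ of $\rho$. On $S_p$ we have $0\le\chi(\rho)\le N^p(\beta^2/N)^{|\rho|}$. Put $M=4N'$, so that $(2+\beta^2)/N\le1/M$. The $J_t$ have nonnegative coefficients. Thus \eqref{jucys} gives, coefficient by coefficient,
\[ N^p|\kappa|\le\prod_t\frac{1+\beta^2J_t/N}{(1-J_t/N)^2}\le\prod_t(1-J_t/M)^{-1}=M^p|\Wg_M|. \]
By \eqref{cm} and \eqref{Bweights}, for $p\le\sqrt N$,
\begin{equation}\label{kappabound}
|\kappa(\rho)|\le(1-6p^{7/2}/M^2)^{-1}\kappa_B(\rho).
\end{equation}

Now let $p=mn$, and regard $F=f^{\otimes m}$ as a function on $[k]^p$. Expand the trace, and apply \eqref{weights} to each $A_i$. This yields
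\begin{equation}\label{expansion}
\E\Tr\big(f(A)f(A)^*\big)^m=\sum_{\sigma,\tau\in S_p}\nu(\sigma,\tau)\sum_{\substack{w,w'\in[k]^p\\ w=w'\circ\sigma=w'\circ\tau}}F(w)\overline{F(w')}\,\kappa_w(\sigma^{-1}\tau).
\end{equation}
Here $\nu(\sigma,\tau)$ counts the choices of matrix indices compatible with $\sigma$ and $\tau$, and does not depend on the letters. The factor $\kappa_w(\rho)$ is the product of the values of $\kappa$ on the restrictions of $\rho$ to the sets $w^{-1}(i)$. By \eqref{kappabound},
\[ |\kappa_w(\rho)|\le(1-6p^{7/2}/M^2)^{-1}\kappa_B(\rho)\le2\kappa_B(\rho). \]
As in \cite{KS}, Cauchy--Schwarz gives $\sum_{w'}|F(w'\circ\sigma)F(w')|\le\|f\|_2^{2m}$. So \eqref{expansion} is at most $2\|f\|_2^{2m}\sum_{\sigma,\tau}\nu(\sigma,\tau)\kappa_B(\sigma^{-1}\tau)$. The last sum is the moment of $B^n$ in the statement.
\end{proof}

Since $e\sqrt{64e\cdot13}<130$, Proposition \ref{power} and Markov's inequality give, for each deterministic $f$ of degree $n\le N^{1/20}$,
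\begin{equation}\label{single}
\P\big(\|f(A)\|>130\,\beta\sqrt n\,\|f\|_2\big)\le4/N.
\end{equation}

\subsection{From one polynomial to all of them}
Let $\Omega_n$ be the set of tuples $(U_i,V_i)_{i\le k}$ for which \eqref{strong} holds in each degree $1\le j\le n$, for all $f$ with at most $s_j$ terms. Thus $\Omega_0$ is the whole space. The next proof regards $f$ as a matrix indexed by prefixes and suffixes, as in Buchholz's form of Haagerup's inequality \cite{B}.

\begin{lemma}\label{lipschitz}
Let $f\colon[k]^n\to\mathbb C$ have at most $s_n$ terms, with $\|f\|_2=1$. Then $\|f(A)\|$ is $C\beta^3n^2$-Lipschitz on $\Omega_{n-1}$, for a universal $C$.
\end{lemma}

\begin{proof}
Let $A,A'$ come from two points of $\Omega_{n-1}$, and put $\Delta_i=A_i-A_i'$. Telescoping,
\[ f(A)-f(A')=\sum_{j=1}^n\ \sum_{a\in[k]^{j-1}}\ \sum_{i=1}^k\ \sum_{b\in[k]^{n-j}}f(aib)\,A_a\Delta_iA'_b, \]
where $A_a$ denotes the product along the word $a$. Fix $j$ and unit vectors $\xi,\zeta$. Let $\Xi$ be the matrix with columns $A_b'\xi$, and $\Theta$ the matrix with columns $A_a^*\zeta$. We use only those $a$ and $b$ that occur in the support of $f$. There are at most $s_n$ of each, and $s_j$ decreases with $j$. So the definition of $\Omega_{n-1}$ gives $\|\Xi\|,\|\Theta\|\le300\beta\sqrt n$. The $j$th term, tested against $\xi$ and $\zeta$, has modulus
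\[ \Big|\sum_{a,i,b}f(aib)(\Theta^*\Delta_i\Xi)_{ab}\Big|\le\|\Theta\|\,\|\Xi\|\Big(\sum_i\|\Delta_i\|_\HS^2\Big)^{1/2}. \]
Sum over $j$, and use $\|\Delta_i\|_\HS\le\beta\|U_i-U_i'\|_\HS+\beta\|V_i-V_i'\|_\HS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $n\le N^{1/20}$ and $\P(\Omega_{n-1})\ge1/2$. Fix $f$ as in Lemma \ref{lipschitz}. Following \cite{ASW}, extend $\|f(A)\|$ from $\Omega_{n-1}$ to a function $F$ on the whole space with the same Lipschitz constant. By \eqref{concU}, there is a universal $c_1>0$ with
\[ \P\big(|F-\E F|\ge10\beta\sqrt n\big)\le2e^{-\alpha_n},\qquad\alpha_n=\frac{c_1N}{\beta^4n^3}. \]
By \eqref{single}, $F\le130\beta\sqrt n$ with probability at least $1/4$. Hence $\E F\le140\beta\sqrt n$, and
\[ \P\big(\Omega_{n-1}\cap\{\|f(A)\|>150\beta\sqrt n\}\big)\le2e^{-\alpha_n}. \]

Let $s=\lfloor s_n\rfloor$. There are at most $k^{ns}$ nonempty supports of size at most $s$. For each, choose a $\frac12$-net of the unit sphere with at most $5^{2s}$ points. The bound $150\beta\sqrt n$ on these nets implies \eqref{strong} in degree $n$. With $c=c_1/14$, the nets have at most $e^{7sn\log k}\le e^{\alpha_n/2}$ points in total. Therefore
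\[ \P(\Omega_{n-1}\setminus\Omega_n)\le2e^{-\alpha_n/2}. \]
These bounds sum to $o(1)$ over $n\le N^{1/20}$. This maintains the assumption $\P(\Omega_{n-1})\ge1/2$ and proves the theorem.
\end{proof}

\section{Permutation Matrices}\label{perm}

Fix $K>0$ and $0<\eta<1$, and put $n_0=\lceil K\log N\rceil$. In this section, words are reduced and have length at most $n_0$. Implied constants depend on $k,K,\eta$. The Schreier graph has an edge from $x$ to $x\sigma_i$ for each $x$ and $i$. A vertex $x$ and a word $w$ determine a \emph{$w$-path} from $x$ to $xw$. It is \emph{simple} if its vertices are distinct. A $w$-path is determined by its vertex at any given time. In particular, each edge lies on at most $|w|$ of the $w$-paths.

\subsection{Small subgraphs}
We start with some standard first-moment estimates, exposing edges as in \cite{BS}.

\begin{lemma}\label{sparse}
Let $\gamma=2(k+2)/(\eta\log N)$. The following hold w.h.p.
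\begin{enumerate}
\item[(a)] Every set of $v\le N^{1-\eta}$ vertices spans at most $(1+\gamma)v$ edges.
\item[(b)] For every word $w$, at most $n_0^2\log^4N$ of the $w$-paths are not simple.
\item[(c)] If $|W_n|\le N^{1-\eta}$, then the paths of length $n$ between any two given vertices use $O(\log N)$ edges in total.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=\lfloor\gamma v\rfloor+1\ge(1+\gamma v)/2$. Some $v$-set spans $v+r$ edges with probability at most
\[ (eN/v)^v\,2^{kv}\,(v/N)^{v+r}\le(e2^k)^vN^{-\eta r}\le e^{-v}N^{-\eta/2}. \]
Now sum over $v$.

For (b) and (c), call a sequence of paths \emph{fresh} if each has an edge which lies on no earlier one. Prescribe the words and both endpoints of $j$ paths, with $jn_0\le N/2$, and expose the edges as the paths are followed. The last new edge of a path must land on the prescribed endpoint or on a vertex already seen. So the paths have the prescribed endpoints and are fresh with probability at most
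\begin{equation}\label{crude}
(4jn_0^2/N)^j.
\end{equation}

(b) Take $j=\lceil\log^{3/2}N\rceil$. If a word $u\ne1$ has more than $\log^4N$ fixed points, there are at least $(\frac12\log^4N)^j$ fresh sequences of $j$ closed $u$-paths: choose each to have a new first edge. By \eqref{crude}, their expected number is at most $(4jn_0^2)^j$. There are $N^{O(1)}$ words, so by Markov's inequality w.h.p.\ no such $u$ exists. A $w$-path which is not simple passes through a fixed point of one of the at most $n_0^2$ nonempty subwords of $w$, at the time where that subword begins.

(c) Take $j=\lceil3/\eta\rceil$. By \eqref{crude}, the expected number of fresh sequences of $j$ paths of length $n$ with common endpoints is at most $N^{2-\eta j+o(1)}\le N^{-1+o(1)}$. When there are none, fewer than $j$ paths cover all the paths between two given vertices.
\end{proof}

From now on we assume the conclusions of Lemma \ref{sparse}. In a rooted tree, a path first moves towards the root and then away from it. This is the cancellation pattern behind Haagerup's inequality. The next lemma recovers it in small subgraphs.

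\begin{lemma}\label{valley}
Let $V\subset[N]$ with $|V|\le N^{1-\eta}$, and let $\ell=\lfloor1/(2\gamma)\rfloor$. There is a random oriented subgraph $\mathcal T$ on $V$, with all out-degrees at most $1$, which contains any given path in $V$ of length at most $\ell$ with probability at least $1/2$. Every path in $\mathcal T$ consists of steps along the orientation followed by steps against it.
\end{lemma}

\begin{proof}
By Lemma \ref{sparse}(a), any $r$ edges in $V$ meet at least $r/(1+\gamma)$ vertices. By the fractional form of Hall's theorem, the bipartite incidence graph of edges and vertices has a fractional matching giving every edge total weight $1/(1+\gamma)$. This is a convex combination of matchings. Choose a matching accordingly, and orient each matched edge away from its partner. Each edge is omitted with probability at most $\gamma$, which gives the first claim. A step against the orientation, followed by a step along it, would have to return along the same edge. A reduced word does not do this.
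\end{proof}

\begin{corollary}\label{segments}
Let $\mathcal P$ be a family of paths of length $n$ in such a set $V$. There are times $0=t_0\le\dots\le t_J=n$, with $J=O(1)$, and a subfamily of size at least $|\mathcal P|(\log N)^{-O(1)}$, with the following property. For each $i$, either the segment on $[t_{i-1},t_i]$ is a function of its first vertex throughout the subfamily, or it is a function of its last vertex throughout the subfamily.
\end{corollary}

\begin{proof}
Cut $[0,n]$ into $O(1)$ blocks of length at most $\ell$. Apply Lemma \ref{valley} independently to each block. For some outcome, a constant fraction of the paths have every block in the corresponding subgraph. Now fix, by the pigeonhole principle, the time at which each block changes direction.
\end{proof}

\subsection{Cores}
The point of the next lemma is that the size of $H$ does not depend on how many words are considered.

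\begin{lemma}\label{core}
Let $\tau=\tau_N\in(0,1/2]$ and $\Lambda=\tau^{-2}\log^7N$. W.h.p., every pair of nonempty sets $X,Y\subset[N]$ with $\Lambda(|X|+|Y|)\le N$ has a \textbf{core}: a set $H$ of at most $\Lambda(|X|+|Y|)$ edges such that, for every word $w\ne1$, at most
\[ (1+4\tau)\frac{|X||Y|}N+\Lambda \]
of the $w$-paths from $X$ to $Y$ are not contained in $H$.
\end{lemma}

\begin{proof}
Fix $X,Y$, and put
\[ R=|X|+|Y|,\qquad b=\lceil\tau^{-1}\log^2N\rceil,\qquad m=bR,\qquad\mu=(1+4\tau)|X||Y|/N. \]
For large $N$ we have $mn_0\le\tau\Lambda R\le\tau N$. Let $Z$ count the fresh sequences of $m$ simple paths from $X$ to $Y$ which consist of $R$ consecutive batches of $b$ paths, the paths in a batch having the same word.

To bound $\E Z$, prescribe the words and the endpoints. Condition on the earlier paths, and consider the next one, from $x$ to $y$ with word $w$. Read $w$ backwards from $y$ along exposed edges for as long as possible. If the path is to have a new edge, this stops at some vertex $z$ at a time $t\ge1$. Now expose the first $t-1$ steps from $x$. If the path is simple and ends at $y$, then its $t$th edge is still unexposed and must land on $z$. This has probability at most $1/(N-mn_0)$. Writing $W=N^{O(1)}$ for the number of words,
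\[ \E Z\le W^R\Big(\frac{|X||Y|}{(1-\tau)N}\Big)^m\le W^R(1+\tau)^{-m}\mu^m. \]

Suppose that Lemma \ref{sparse}(b) holds and that $X,Y$ have no core. At the start of any batch, the union $H$ of the paths already chosen has at most $\Lambda R$ edges. So some word $w$ has more than $\mu+\Lambda$ paths from $X$ to $Y$ not contained in $H$. Use this word for the batch. At most $n_0^2\log^4N\le\Lambda/2$ of these paths are not simple. At any moment, at most $bn_0^2\le\Lambda/2$ of them share an edge with an earlier path of the batch. Each path can therefore be chosen in at least $\mu$ ways, and $Z\ge\mu^m$.

By Markov's inequality, $\P(Z\ge\mu^m)\le(We^{-\frac12\log^2N})^R$. There are at most $(2N)^R$ pairs $X,Y$ for each $R$, and the sum over $R$ tends to $0$.
\end{proof}

\subsection{The counting inequality}

\begin{proof}[Proof of Theorem \ref{counting}]
We may assume $\epsilon<1$. Take $\eta=\epsilon/10$. Partition each of $X$ and $Y$ into at most $2N^{2\eta}$ parts of size at most $N^{1-2\eta}$. The main term of \eqref{mixing} is additive over pairs of parts. So it suffices to prove \eqref{mixing}, with $\epsilon/2$ in place of $\epsilon$, when $|X|,|Y|\le N^{1-2\eta}$.

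We claim that, for some $\delta>0$ and all large $N$, this follows deterministically from the conclusions of Lemmas \ref{sparse} and \ref{core} with $\tau=N^{-\delta}/5$. Otherwise there is a sequence of counterexamples $(X,S,Y)$ with $N\to\infty$ and $\delta\to0$. Along it, $\Lambda$ and $1/\tau$ are $N^{o(1)}$. We pass to subsequences freely, and write
\[ |X|=N^{a+o(1)},\qquad|Y|=N^{b+o(1)},\qquad|S|=N^{s+o(1)}. \]
Let $H$ be a core for $X,Y$. It has at most $N^{1-\eta}$ vertices. Let $\mathcal P$ be the family of paths counted by $e(X,S,Y)$ that lie in $H$. Since the inequality fails, $|\mathcal P|=N^{p+o(1)}$ with
\begin{equation}\label{three}
p\ge a+b+s-1,\qquad2p>a+b+s,\qquad p>s.
\end{equation}

Replace $\mathcal P$ by the subfamily from Corollary \ref{segments}; we may take $J$ constant. For a path $\omega$, let $x_i$ be its vertex at time $t_i$. Let $\omega_{ij}$ be its segment on $[t_i,t_j]$, and $w_{ij}$ the word of that segment. These define boundedly many maps $\psi$ on $\mathcal P$. Classify the paths by the dyadic sizes of their fibres under all these maps, and keep the largest class. This loses a factor $N^{o(1)}$. For a uniformly random path in the class, each $\psi$ is nearly uniform on its image:
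\begin{equation}\label{even}
\max_z\P(\psi=z)\le N^{o(1)}/|\operatorname{im}\psi|.
\end{equation}
Indeed, if the fibres had sizes in $[d,2d)$, then $|\operatorname{im}\psi|\le|\mathcal P|/d$.

Let $h$ denote the limit of Shannon entropy divided by $\log N$. By \eqref{even}, $|\operatorname{im}\psi|=N^{h(\psi)+o(1)}$ for each of our maps. Put $v_i=h(x_i)$. Then $h(\omega)=p$, $h(w_{0J})\le s$, $v_0\le a$ and $v_J\le b$. As the paths lie in $H$,
\begin{equation}\label{ceiling}
v_r\le\max(a,b)\qquad\text{for all }r.
\end{equation}
Corollary \ref{segments} gives $h(\omega_{r-1,r})=\max(v_{r-1},v_r)$. So each of these segments has zero entropy given its endpoint of larger entropy.

Let $i$ be maximal with $v_0\ge\dots\ge v_i$. Let $j\ge i$ be minimal with $v_j\le\dots\le v_J$. Then $h(\omega_{0i})=v_0$ and $h(\omega_{jJ})=v_J$. Write $p'=h(\omega_{ij})$ and $s'=h(w_{ij})$. We bound $p-p'=h(\omega\mid\omega_{ij})$ in two ways. First,
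\begin{equation}\label{legs}
p-p'\le h(\omega_{0i}\mid x_i)+h(\omega_{jJ}\mid x_j)\le(a-v_i)+(b-v_j).
\end{equation}
Second, the full word and $x_i$ determine $\omega$, so
\begin{equation}\label{labels}
p-p'\le h(w_{0J}\mid w_{ij})\le s-s'.
\end{equation}
If $i=j$, then $p'=v_i$, and adding the two bounds gives $2p\le a+b+s$. This is Haagerup's inequality, and it contradicts \eqref{three}.

So $i<j$, $v_{i+1}>v_i$ and $v_{j-1}>v_j$. Hence some $r$ strictly between $i$ and $j$ has
\begin{equation}\label{peak}
v_r>\max(v_i,v_j).
\end{equation}
Take a core $H'$ for the pair $\operatorname{im}x_i,\ \operatorname{im}x_j$. It has at most $N^{\max(v_i,v_j)+o(1)}$ vertices. By \eqref{even} and \eqref{peak}, $x_r$ lies outside it with probability $1-o(1)$. By \eqref{even} again, $N^{p'-o(1)}$ distinct segments $\omega_{ij}$ are not contained in $H'$. They carry at most $N^{s'+o(1)}$ words. The defining property of $H'$ therefore gives $p'\le s'+\max(0,v_i+v_j-1)$. With \eqref{labels},
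\[ p\le s+\max(0,v_i+v_j-1). \]
Now \eqref{three} forces $v_i+v_j\ge a+b$. Since $v_i\le a$ and $v_j\le b$, both are equalities. Then \eqref{peak} contradicts \eqref{ceiling}. This proves \eqref{mixing}.

It remains to remove the term $|S|$. If $|W_n|\le N^{1-\eta}$, then Lemma \ref{sparse}(c) and Corollary \ref{segments} show that two vertices are joined by at most $(\log N)^{O(1)}$ paths of length $n$. If $|W_n|\le N$, we reduce to this case by fixing one of $O(N^\eta)$ prefixes. Thus $e(X,S,Y)\le N^\epsilon|X||Y|$. So in \eqref{mixing} we may replace the term $|S|$ by $\min(|S|,|X||Y|)\le\sqrt{|X||S||Y|}$. As $\epsilon$ is arbitrary, this finishes the proof.
\end{proof}

\subsection{The norm inequality}
We separate large and small coordinates, in the manner of Kahn and Szemer\'edi \cite{FKS}.

\begin{proof}[Proof of Theorem \ref{norm}]
Take $\eta=1/10$. Choose $c$ so that $n=\lfloor c\log N\rfloor$ is at most $\ell$, and the number $M$ of words of length at most $n$ is at most $N^{1/10}$. Let $\|f\|_2=1$, so that $\|f\|_1\le\sqrt M$ and $\|\lambda(|f|)\|\ge1$. Let $\Pi$ be the projection onto the constants, and put $T_f=\pi(f)-(\sum_wf(w))\Pi$. Then $\|T_f\|=\|\pi_0(f)\|$.

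Suppose first that $\|\xi\|\le1$ and that $\xi$ has at most $N^{4/5}$ nonzero entries. Apply Lemma \ref{valley} to the $n$-neighbourhood of its support, which has at most $N^{9/10}$ vertices. Let $\pi_{\mathcal T}(|f|)$ be the part of $\pi(|f|)$ coming from paths in $\mathcal T$. Then
\[ |\pi(f)\xi|\le2\,\E_{\mathcal T}\,\pi_{\mathcal T}(|f|)|\xi| \]
pointwise. A component of $\mathcal T$ has at most one cycle, so it embeds in the Schreier graph of a cyclic subgroup of $\F_k$. That subgroup is amenable, so its quasi-regular representation is weakly contained in $\lambda$. By entrywise domination, $\|\pi_{\mathcal T}(|f|)\|\le\|\lambda(|f|)\|$. Since $\|\Pi\xi\|\le N^{-1/10}$, we obtain
\begin{equation}\label{spiky}
\|T_f\xi\|\le3\|\lambda(|f|)\|,\qquad\text{and likewise}\qquad\|T_f^*\xi\|\le3\|\lambda(|f|)\|.
\end{equation}

Next let $Z_f$ be the supremum of $|\langle T_f\xi,\zeta\rangle|$ over vectors of norm at most $1$ whose entries have modulus at most $N^{-2/5}$. A transposition changes $xw$ for at most $2n$ values of $x$. It therefore changes $Z_f$ by at most $4n\sqrt MN^{-4/5}$. By \eqref{concS},
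\[ \P(|Z_f-\E Z_f|\ge1)\le e^{-N^{2/5}} \]
for large $N$. By Theorem \ref{cgtv}, $Z_f\le\|\lambda(f)\|+1$ with probability at least $1/2$. Hence $\E Z_f\le\|\lambda(f)\|+2$.

Take an $M^{-1/2}$-net of the unit sphere of coefficients, with at most $(3\sqrt M)^{2M}$ points. W.h.p., $Z_f\le\|\lambda(f)\|+3$ on the whole net. Both $Z_f$ and $\|\lambda(f)\|$ are $\sqrt M$-Lipschitz in $f$. So every unit $f$ satisfies
\[ Z_f\le\|\lambda(f)\|+5\le6\|\lambda(|f|)\|. \]
A unit vector has at most $N^{4/5}$ entries larger than $N^{-2/5}$. Splitting both test vectors accordingly and using \eqref{spiky} gives $\|T_f\|\le12\|\lambda(|f|)\|$.
\end{proof}

\section{Ultracontractivity and Mixing}\label{ultra}

Kemp and Speicher used their inequality to bound the Ornstein--Uhlenbeck semigroup from $L^2$ to $L^\infty$. For matrices, a natural semigroup is generated by the quantum channel
\[ \Phi(\varrho)=\frac1k\sum_{i=1}^kU_i\varrho U_i^*, \]
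with $U_i$ independent Haar unitaries. Its $L^2$ behaviour is described by the spectral gap, which was determined for such channels by Hastings \cite{Ha}. Uniformity in Theorem \ref{main} gives a bound from $L^1$ to $L^\infty$.

\begin{theorem}\label{channel}
There is $C=C(k)$ such that, w.h.p., every density matrix $\varrho$ and every $n\ge1$ satisfy
\[ \|\Phi^n(\varrho)\|\le C\Big(\frac n{k^n}+\frac{\log^5N}N\Big). \]
\end{theorem}

For a pure state, $\Phi^n(\varrho)$ has rank at most $\min(k^n,N)$, so its norm is at least $\max(k^{-n},N^{-1})$. Thus the channel produces min-entropy at the largest possible rate, for every input, until it is within $O(\log\log N)$ of the maximum.

\begin{proof}
By convexity, we may take $\varrho=\xi\xi^*$ for a unit vector $\xi$. For a unit vector $\zeta$,
\[ \langle\Phi^n(\varrho)\zeta,\zeta\rangle=k^{-n}\sum_{w\in[k]^n}|\langle U_w\xi,\zeta\rangle|^2. \]
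Let $n\le\lceil\log_kN\rceil$, and divide the words into $\lceil k^n/\lfloor s_n\rfloor\rceil$ sets of size at most $s_n$. On each set, apply Theorem \ref{main} to $f(w)=\overline{\langle U_w\xi,\zeta\rangle}$. (These coefficients depend on the matrices.) Each set contributes at most $300^2n$ to the sum. So
\[ \|\Phi^n(\varrho)\|\le300^2n\,(k^{-n}+2/s_n), \]
which is the claim. Larger $n$ follow because $\Phi$ is a contraction in operator norm.
\end{proof}

The statement about walks is the classical counterpart of this theorem.

\begin{proof}[Proof of Corollary \ref{walk}]
Apply Theorem \ref{counting} with $\epsilon/4$, and divide by $|X||S|$. For some $\delta'>0$ and every $Y\subset[N]$,
\[ \P(xw\in Y)\le(1+N^{-\delta'})\frac{|Y|}N+N^{\epsilon/4}\sqrt{\frac{|Y|}{|X||S|}}+N^{-3\epsilon/4}. \]
For $Y=XS$ the left side is $1$, which gives (i). If $|X||S|\ge N^{1+\epsilon}$, then the right side is at most $|Y|/N+N^{-\delta'}+2N^{-\epsilon/4}$, which gives (ii).
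\end{proof}

\end{document}
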